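\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thmX}{Theorem}
\newtheorem{corX}[thmX]{Corollary}
\renewcommand{\thethmX}{\Alph{thmX}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{constr}[equation]{Construction}
\newtheorem{notat}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newcommand{\nc}{\newcommand}
\nc{\sX}{\mathcal{X}} \nc{\sO}{\mathcal{O}} \nc{\sN}{\mathcal{N}}
\nc{\sP}{\mathcal{P}} \nc{\sT}{\mathcal{T}} \nc{\sC}{\mathcal{C}}
\nc{\sD}{\mathcal{D}} \nc{\sA}{\mathcal{A}}
\nc{\A}{\mathbf{A}} \nc{\bP}{\mathbf{P}} \nc{\Z}{\mathbf{Z}}
\nc{\T}{\mathbf{T}} \nc{\Gm}{\mathbf{G}_m} \nc{\un}{\mathbf{1}}
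\nc{\SH}{\mathbf{SH}} \nc{\bH}{\mathbf{H}} \nc{\K}{\mathrm{K}}
\nc{\Sm}{\mathrm{Sm}} \nc{\Smaff}{\mathrm{Sm}^{\mathrm{aff}}}
\nc{\fr}{\mathrm{fr}} \nc{\tw}{\mathrm{tw}} \nc{\qf}{\mathrm{qf}}
\nc{\h}{\mathrm{h}} \nc{\Fr}{\mathrm{Fr}} \nc{\NFr}{\mathrm{NFr}}
\nc{\Th}{\mathrm{Th}} \nc{\GL}{\mathrm{GL}} \nc{\MGL}{\mathrm{MGL}}
\nc{\uHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hgt}{ht}
\nc{\colim}{\varinjlim}
\renewcommand{\setminus}{\smallsetminus}

\title[Framed transfers on algebraic stacks]{Framed transfers and genuine motivic cohomology of algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the genuine stable motivic homotopy category of a scalloped algebraic stack by means of transfers.
The reconstruction theorem conjectured by Khan and Ravi turns out to hold if and only if all stabilizers are finite.
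In that case, in any characteristic, genuine motivic spectra are just $\bP^1$-spectra with framed transfers.
For arbitrary stabilizers we prove a corrected statement: a genuine motivic spectrum is the same thing as a twisted cohomology theory with coherent Gysin maps along finite quasi-smooth morphisms, satisfying purity.

As an application, we identify the genuine motivic cohomology of a tame Artin stack with the motivic cohomology of its coarse moduli space.
We also show that the genuine motivic cohomology spectrum is stable under representable base change, and that it is orientable only over algebraic spaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setlength{\parindent}{0em}
\parskip 0.6em

\section{Introduction}

\subsection{Transfers and genuine spectra}

A \emph{framed correspondence} from $X$ to $Y$ is a span $X\gets Z\to Y$ whose left leg is finite syntomic, with a trivialization of its cotangent complex in the K-theory of $Z$.
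The reconstruction theorem \cite{EHKSY,HoyLoc} says that a motivic spectrum over a scheme carries transfers along these correspondences in exactly one coherent way.
This theorem underlies the geometric description of motivic infinite loop spaces, of algebraic cobordism, and of motivic cohomology over a general base.

Khan and Ravi \cite{KR} constructed the stable motivic homotopy category $\SH(\sX)$ of a \emph{scalloped} stack $\sX$.
This means a qcqs algebraic stack with separated diagonal whose stabilizers are extensions of tame finite \'etale groups by groups of multiplicative type.
Their category is genuine in the sense of equivariant topology: it is glued from local pieces in which the Thom spaces of all vector bundles have been inverted.
They also introduced the categories $\bH^\fr(\sX)$ and $\SH^\fr(\sX)$ of motivic spaces and spectra with framed transfers, and used them to define genuine motivic cohomology.
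The basic properties of that theory were left as three conjectures \cite[\S10.3]{KR}: reconstruction, localization for $\SH^\fr$, and base change for the motivic cohomology spectrum.

In this paper we settle all three, and compute the resulting cohomology theory on tame stacks.
The first has a sharp answer (see Theorems~\ref{thm:recon} and \ref{thm:torus} and Corollary~\ref{cor:fail}).
We write $\T\simeq(\bP^1,\infty)$ for the Thom space of the trivial line bundle.

\begin{thmX}[Reconstruction]\label{A}
Let $\sX$ be a scalloped stack.
\begin{enumerate}
\item If all stabilizers of $\sX$ are finite, then the functors
\[ \SH(\sX)\xrightarrow{\ \gamma^*\ }\SH^\fr(\sX)\longleftarrow \bH^\fr(\sX)[\T^{-1}] \]
are equivalences of symmetric monoidal $\infty$-categories.
\item If some stabilizer is infinite, then $\gamma^*$ is not fully faithful.
For a split torus $G$ over a field, the geometric fixed points of the framed sphere spectrum over $BG$ are
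\[ \Phi^G(\gamma_*\gamma^*\un)\simeq\Sigma^\infty_+{\prod_{\chi\ne1}}'\,\GL, \]
the product being the weak product over the nontrivial characters of $G$.
\end{enumerate}
\end{thmX}

Part (i) applies to every qcqs tame Artin stack, in any characteristic and with possibly nonreduced stabilizers.
It gives a global construction of $\SH(\sX)$ that involves neither gluing nor representation spheres, in the manner of the description of genuine $G$-spectra as spectral Mackey functors.

\subsection{Twisted transfers}

To treat infinite stabilizers, we enlarge the category of correspondences.
Its objects are now pairs $(X,\xi)$, with $X$ smooth and representable over $\sX$ and $\xi\in\K(X)$.
A \emph{twisted framed correspondence} $(X,\xi)\to(Y,\eta)$ is a span
\[ X\xleftarrow{\ f\ }Z\xrightarrow{\ g\ }Y \]
with $Z$ derived and $f$ finite and quasi-smooth, together with a path $f^*\xi\simeq T_f+g^*\eta$ in $\K(Z)$, where $T_f$ is the tangent complex.
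Our second result has no hypothesis on the stabilizers (see Theorem~\ref{thm:tw}).

\begin{thmX}[Twisted reconstruction]\label{B}
For every scalloped stack $\sX$, the symmetric monoidal $\infty$-category $\SH(\sX)$ is equivalent to that of presheaves of anima $F$ on twisted framed correspondences satisfying:
\begin{enumerate}
\item Nisnevich descent and $\A^1$-invariance.
\item \emph{Purity.} For every $(Y,\eta)$ and every vector bundle $E$ on $Y$, the transfer along the zero section fits in a fibre sequence
\[ F(Y,\eta+E)\to F(E,\eta)\to F(E\setminus0,\eta). \]
\end{enumerate}
\end{thmX}

In particular $\gamma^*$ always has a symmetric monoidal retraction.
Thus every genuine motivic spectrum has canonical coherent framed transfers, even when these are not the only ones.

\subsection{Genuine motivic cohomology}

The constant sheaf $\Z$ has framed transfers, given by multiplication by the degree.
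Following a description due to Hoyois \cite[Thm.~21]{HoyLoc} of Spitzweck's spectrum \cite{Sp}, the genuine motivic cohomology spectrum is defined in \cite{KR} as
\[ \Z_\sX=\gamma_*\Sigma^\infty_\fr\Z\in\SH(\sX). \]
The remaining two conjectures hold in general (see Corollaries~\ref{cor:loc} and \ref{cor:Zbc}).

\begin{thmX}\label{C}
On scalloped stacks, $\SH^\fr$ satisfies localization.
For every representable morphism $f:\sX'\to\sX$ there is a canonical isomorphism $f^*\Z_\sX\simeq\Z_{\sX'}$.
\end{thmX}

The main application of Theorem~\ref{A} is the following computation (see Theorem~\ref{thm:coarse} and Corollary~\ref{cor:coarse}).

\begin{thmX}\label{D}
Let $\sX$ be a tame Artin stack of finite type over a noetherian scheme of finite dimension, with coarse moduli space $\pi:\sX\to S$.
Then $\pi_*$ commutes with $\Sigma^\infty_\fr$.
In particular,
\[ \pi_*\Z_\sX\simeq\Z_S. \]
\end{thmX}

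So in integer weights, and with integral coefficients, the genuine motivic cohomology of $\sX$ is the motivic cohomology of $S$.
For example, it is given by Bloch's higher Chow groups of $S$ when $S$ is a smooth variety.
This is the behaviour of Bredon cohomology with constant coefficients in topology.
It has the following consequence (see Corollary~\ref{cor:orient}), which rules out the orientation proposed conditionally in \cite[\S10.3]{KR}.

\begin{corX}\label{E}
A unit-preserving morphism $\MGL_\sX\to\Z_\sX$ can exist only if the scalloped stack $\sX$ is an algebraic space.
\end{corX}

\subsection{Outline}

Sects.~\ref{sec:fund} and \ref{sec:corr} set up the categories.
In Sect.~\ref{sec:eq} we show that twisted framed correspondences can be presented by equations.
Theorem~\ref{B} then follows in Sect.~\ref{sec:tw} from a Pontryagin--Thom construction.
No transversality is needed there, since zero loci are derived.

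The geometric heart of the paper is the cone theorem of Sect.~\ref{sec:fin}, which compares twisted and untwisted correspondences.
It rests on a moving lemma, proven by a height estimate on curves, which needs equivariant polynomial maps of fast growth.
This is where finiteness of stabilizers enters.
The cone theorem holds for \emph{virtual} twists, and this is the reason why inverting $\T$ suffices.

Sect.~\ref{sec:bc} proves Theorem~\ref{C} and treats tori.
Sect.~\ref{sec:coarse} proves Theorem~\ref{D} by induction on the order of stabilizers.

\subsection{Related work}

Framed correspondences were introduced by Voevodsky \cite{Vo} and developed by Garkusha and Panin \cite{GP}.
The collapse map of Sect.~\ref{sec:tw}, and its use to compare prespectra, come from those works.
The cone theorem over an infinite field, and the idea of passing through quasi-finite correspondences, are due to Garkusha--Neshitov--Panin \cite{GNP}; see also \cite{Dr,BE}.

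Tangential framings, twisted correspondences and the comparison of the various kinds of framings are due, for schemes, to Elmanto--Hoyois--Khan--Sosnilo--Yakerson \cite{EHKSY,EHKSY2}, and Sect.~\ref{sec:eq} adapts their arguments.
Twisted correspondences of schemes also appear in \cite{CMS}.
The use of Hilbert schemes to prove base change follows \cite{HoyLoc}, and the periodization formula follows \cite[\S3]{HoyKH}.
Our proof of Theorem~\ref{A} does not use the case of schemes.

For stacks, Deshmukh and Sefzig \cite{DS} deduce reconstruction for the lisse-extended, or Borel-type, category from the case of schemes by descent.
That method is not available for the genuine category.
The closest genuine result is Bachmann's \cite{Ba}.
For a quotient by a finite constant group of invertible order, he identifies $\SH$ with $\T$-spectra with finite \'etale transfers, using the Adams isomorphism of Gepner--Heller \cite{GH}.
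His result for general tame Deligne--Mumford stacks is conditional, and he asks about $B\mu_p$ in characteristic $p$.
Theorem~\ref{A} covers these cases, with framed transfers in place of finite \'etale ones.
The induction on stabilizers in Sect.~\ref{sec:coarse} is the isotropy separation used in \cite{GH,Ba}.

Another Bredon-type motivic cohomology for finite groups is defined in \cite{HVO}.
We do not compare it with $\Z_\sX$, and we do not compute the cohomology of $\Z_\sX$ for infinite stabilizers.

\subsection{Conventions}

\begin{itemize}
\item Stacks are classical unless said otherwise. Derived stacks occur only as supports of correspondences.
\item As in \cite{KR}, $\Sm_{/\sX}$ consists of the smooth representable morphisms of finite presentation to $\sX$. We write $\bH(\sX)$ and $\bH(\sX)_\bullet$ for the motivic homotopy category and its pointed version. Products in $\Sm_{/\sX}$ are written $\times$.
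\item A vector bundle is identified with its total space and its sheaf of sections. For a bundle $V$ on $Y\in\Sm_{/\sX}$ we set $\Th_Y(V)=V/(V\setminus0)$, omitting $Y$ if $Y=\sX$. An integer $n$ also denotes the K-theory class $n[\sO]$.
\item $T_f$ is the dual of the cotangent complex of $f$, and $T_Y=T_{Y/\sX}$. Duality identifies trivializations of the two in K-theory.
\item $[-,-]$ means $\pi_0\Maps(-,-)$, and $\Delta^\bullet$ is the cosimplicial affine space.
\end{itemize}

\section{Fundamental stacks}\label{sec:fund}

\subsection{Recollections}

A stack is \emph{fundamental} if it is affine over $BG$, for a nice embeddable group scheme $G$ over an affine scheme \cite[Def.~2.9]{KR}.
Every scalloped stack has a Nisnevich cover by a fundamental one \cite[Thm.~2.12]{KR}.
A representable \'etale morphism is a Nisnevich cover if and only if every residual gerbe of the target lifts to the source (\cite[\S2C]{HK}, \cite[Rem.~2.6]{KR}).

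For $\sX$ fundamental, let $\Smaff_{/\sX}\subseteq\Sm_{/\sX}$ consist of the objects affine over $\sX$.
We use the following facts.
\begin{itemize}
\item Global sections are t-exact on any derived stack affine over $\sX$, so vector bundles there are projective. Disjoint closed substacks of $\sX$ are separated by a function, so every open neighbourhood of a closed substack contains a principal one.
\item Every qcqs stack representable over $\sX$ has a Nisnevich cover by a stack affine over $\sX$ \cite[Thm.~2.14]{KR}. The terms of the \v Cech nerve are quasi-affine over $\sX$, and they are affine if the stack covered was quasi-affine. Hence $\Sm_{/\sX}$ and $\Smaff_{/\sX}$ have the same Nisnevich sheaves.
\end{itemize}

\begin{defn}
Let $\sX$ be fundamental.
\begin{enumerate}
\item An \emph{\'etale neighbourhood} of a closed substack $Z$ is an affine \'etale morphism $N\to\sX$ which is an isomorphism over $Z$. These form a cofiltered category.
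\item A \emph{universe} is a sequence $W_1,W_2,\ldots$ of vector bundles, including $\sO$, with two properties. Each term is repeated infinitely often, and every vector bundle on a derived stack affine over $\sX$ is a summand of the inverse image of some $W_{\le m}:=W_1\oplus\cdots\oplus W_m$.
\end{enumerate}
\end{defn}

Universes exist: $\sX$ is affine over some $B\GL_{n,\Z}$, which has the resolution property and only countably many vector bundles.
They are stable under affine base change.

\begin{lem}\label{lem:tube}
Let $\sX$ be fundamental and $Y\in\Smaff_{/\sX}$.
\begin{enumerate}
\item $Y$ is a retract of some $Y'\in\Smaff_{/\sX}$ which is \'etale over a vector bundle $E$ on $\sX$.
\item A section of $Y$ over a closed substack $Z\subseteq\sX$ extends to an \'etale neighbourhood of $Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Embed $Y$ in a vector bundle $E$, and split the surjection from $E|_Y$ to the normal bundle $\sN$.
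The map $\sN\to E$, $(y,v)\mapsto y+v$, is \'etale on a principal open $Y'$ containing the zero section.
This proves (i).
For (ii), extend $Z\to Y\subseteq E$ to a section of $E$ over $\sX$.
Then $Z$ is open and closed in its preimage in $\sX\times_EY'$, so a principal open of the latter is the required neighbourhood.
\end{proof}

\subsection{Motivic equivalences}

\begin{lem}\label{lem:fibre}
Let $F\to F'\to M$ be maps of presheaves on $\Smaff_{/\sX}$.
For $x\in M(X)$, write $F_x$ and $F'_x$ for the fibres, which are presheaves on the objects over $X$.
If
\[ |F_x(X\times\Delta^\bullet)|\to|F'_x(X\times\Delta^\bullet)| \]
is invertible for all $(X,x)$, then $F\to F'$ is a motivic equivalence.
\end{lem}
\begin{proof}
The hypothesis, applied to all objects over $X$, says that $F_x\to F'_x$ is an $\A^1$-equivalence.
Hence so is $F\times_MX\to F'\times_MX$.
Now take the colimit over $(X,x)$.
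\end{proof}

We call a presheaf on the objects over $X$ \emph{convex} if it has a section over $X$ and is a fibre of a map of presheaves of connective $\sO$-modules.
Scaling contracts such a presheaf.
So a map with convex fibres is a motivic equivalence.

\begin{lem}\label{lem:KV}
Let $Z$ be a derived stack affine over a fundamental stack with universe $(W_i)$, and let $E$ be a vector bundle on $Z$.
Then
\[ \big|\colim_m\Aut_{Z\times\Delta^\bullet}(E\oplus W_{\le m})\big|\to|\Omega\K(Z\times\Delta^\bullet)| \]
is invertible.
\end{lem}
\begin{proof}
This is the usual argument of Karoubi--Villamayor theory; compare \cite[\S2]{HoyKH}.
Vector bundles on $Z\times\Delta^n$ are projective generators, so $\K(Z\times\Delta^n)$ is their group completion.
By the group completion theorem, the map from $\colim_mB\Aut(E\oplus W_{\le m})$ to the identity component of $\K(Z\times\Delta^n)$ is acyclic.
It remains acyclic after geometric realization.

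The realization of the source has abelian fundamental group.
Indeed, commutators are stably products of elementary automorphisms, and these are $\A^1$-homotopic to the identity.
The realized map is therefore invertible.
Finally, $\Omega$ commutes with realizations of connected anima.
\end{proof}

\begin{lem}\label{lem:push}
Let $\pi:\sX\to S$ be a morphism of scalloped stacks.
Assume that for every $S'\in\Sm_{/S}$, every Nisnevich covering family of $\sX\times_SS'$ is refined by the inverse image of one of $S'$.
Then the functor $\pi_*F=F(\sX\times_S-)$ on presheaves commutes with motivic localization, and $\pi_*:\bH(\sX)\to\bH(S)$ preserves colimits.
\end{lem}
\begin{proof}
On presheaves, $\pi_*$ preserves colimits, $\A^1$-homotopies and motivic objects.
By assumption it sends covering sieves to locally surjective monomorphisms.
Hence it preserves motivic equivalences.
\end{proof}

\subsection{Inverting Thom spaces}

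Let $\sC$ be a compactly generated symmetric monoidal $\infty$-category whose compact objects are closed under tensor products.
Let $t_1,t_2,\ldots$ be compact objects, each repeated infinitely often, such that the cyclic permutation of $t_i^{\otimes3}$ is homotopic to the identity.
This holds for Thom spaces.
Put $t_{\le m}=t_1\otimes\cdots\otimes t_m$.
For $C$ compact, maps in $\sC[t_i^{-1}]$ are computed by
\begin{equation}\label{eq:maps}
\Maps(\Sigma^\infty C,\Sigma^\infty A)\simeq\colim_m\Maps_\sC(t_{\le m}\otimes C,t_{\le m}\otimes A);
\end{equation}
see \cite[\S6.1]{HoyEq}.

Now let $\phi^*:\sC\to\sD$ be a symmetric monoidal functor between two such categories, preserving colimits and compact objects.
After inverting the $t_i$ on both sides, its right adjoint satisfies
\begin{equation}\label{eq:adj}
\phi_*\Sigma^\infty A\simeq\colim_m\ t_{\le m}^{-1}\otimes\Sigma^\infty\phi_*(\phi^*t_{\le m}\otimes A).
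\end{equation}
To see this, map the compact generators $t_{\le l}^{-1}\otimes\Sigma^\infty C$ into both sides and use \eqref{eq:maps}.
The right side gives a double colimit, whose diagonal is cofinal and computes the left side.

\section{Framed correspondences}\label{sec:corr}

\subsection{Construction}

\begin{constr}
Let $\sX$ be a scalloped stack.
Twisted framed correspondences, as defined in the introduction, are the morphisms of a semiadditive symmetric monoidal $\infty$-category, with
\[ (X,\xi)\otimes(Y,\eta)=(X\times Y,\xi+\eta). \]
It is constructed in \cite[App.~B]{EHKSY2} for schemes.
That construction uses only the functoriality of the cotangent complex and the additivity of K-theory, and applies equally to stacks.
The objects $(X,0)$ span the category of framed correspondences of \cite[\S10.3]{KR}; here the left legs are automatically finite syntomic \cite[Lem.~2.2.1]{EHKSY2}.

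We consider only presheaves that take finite sums to products.
For such a presheaf $F$, and for $X\in\Sm_{/\sX}$ and $\xi\in\K(X)$, define a pointed presheaf on $\Sm_{/X}$ by
\[ F\{\xi\}(X')=F(X',-\xi). \]
Let $\bH^\tw(\sX)$ be the category of those $F$ for which all $F\{\xi\}$ are $\A^1$-invariant Nisnevich sheaves.
Using only the objects $(X,0)$ gives $\bH^\fr(\sX)$.
There are symmetric monoidal left adjoints
\[ \bH(\sX)_\bullet\xrightarrow{\gamma^*}\bH^\fr(\sX)\to\bH^\tw(\sX), \]
whose composite we call $\delta^*$.
\end{constr}

\begin{notat}
We write $\h(Y,\eta)$ for the presheaf represented by $(Y,\eta)$, and also for its motivic localization.
We set $\Fr(Y,\eta)=\h(Y,\eta)\{0\}$ and $\Fr(Y)=\Fr(Y,0)$.
For $\xi\in\K(X)$, the presheaf $\h(Y,\eta)\{\xi\}$ is $\Fr(Y\times X,\eta+\xi)$, formed over $X$.
\end{notat}

\begin{lem}\label{lem:desc}
The functors $F\mapsto F\{\xi\}$ commute with motivic localization.
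On $\bH^\tw(\sX)$ they are jointly conservative and preserve sifted colimits.
The same holds for the forgetful functor $\gamma_*:\bH^\fr(\sX)\to\bH(\sX)_\bullet$.
\end{lem}
\begin{proof}
On presheaves these functors preserve sifted colimits and take finite sums to products.
So the maps that they all send to motivic equivalences form a strongly saturated class.
We show that it contains the generating motivic equivalences.
The map $\Fr(Y\times\A^1,\eta)\to\Fr(Y,\eta)$ is an $\A^1$-homotopy equivalence, by scaling.

Let $U\to Y$ be a Nisnevich cover with \v Cech nerve $U_\bullet$.
Then $\Fr(U_\bullet,\eta)$ is the \v Cech nerve of $\Fr(U,\eta)\to\Fr(Y,\eta)$, and we must show that this map is locally surjective.
Its fibre over a span $X\gets Z\to Y$ is the direct image to $X$ of the \'etale sheaf $U\times_YZ$.
Finite direct images commute with base change, so this is represented by an \'etale morphism $R\to X$.
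The fibre of $Z$ over a residual gerbe of $X$ is a thickening of finitely many residual gerbes of $Z$, so it lifts to $U$.
Hence $R\to X$ is a Nisnevich cover.
\end{proof}

In particular $(\delta^*A)\{0\}\simeq\gamma_*\gamma^*A$, since both sides preserve sifted colimits and agree for $A=Y_+$.

\subsection{Purity}

\begin{constr}
Let $E$ be a vector bundle on $Y\in\Sm_{/\sX}$ and let $\eta\in\K(Y)$.
The span $E\xleftarrow{0}Y=Y$ is a morphism $(E,\eta)\to(Y,\eta+E)$, which is empty over $E\setminus0$.
It induces
\[ \Theta_{E,\eta}:\h(E,\eta)/\h(E\setminus0,\eta)\to\h(Y,\eta+E). \]
For $\eta=0$ this is a map $\Theta_E:\delta^*\Th_Y(E)\to\h(Y,E)$.
Over $Y=\sX$ we have $\Theta_{E\oplus E'}\simeq\Theta_E\otimes\Theta_{E'}$.

Define $\SH^\tw(\sX)\subseteq\bH^\tw(\sX)$ as the localization at all the maps $\Theta_{E,\eta}$.
This is the category described in Theorem~\ref{B}.
\end{constr}

The maps $\Theta_{E,\eta}$ are stable under tensoring with representables, under base change, and under forgetting the base along a smooth representable morphism $p$.
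So $\SH^\tw$, like $\bH^\tw$, $\bH^\fr$ and $\bH^\fr[\T^{-1}]$, has operations $\otimes$, $f^*$ and $p_\sharp$.
The smooth base change and projection formulas hold because they hold on representables.

These four presheaves of categories satisfy Nisnevich descent, by the argument of \cite[Prop.~4.8]{HoyEq}.
Namely, restriction to a \v Cech nerve $u_\bullet$ has the left adjoint $|u_{\bullet,\sharp}(-)|$.
The counit is invertible on generators by the sheaf condition, and the unit is invertible by smooth base change.

By definition, $\SH^\fr(\sX)$ is obtained from $\bH^\fr(\sX)$ as $\SH(\sX)$ is from $\bH(\sX)_\bullet$: one inverts all Thom spaces when $\sX$ is quasi-affine over some $BG$, and extends by Nisnevich descent.
For fundamental $\sX$, it is enough to invert the Thom spaces of a universe.
In $\SH^\tw(\sX)$ the object $\Th(E)\simeq\h(\sX,E)$ is already invertible.
We therefore get symmetric monoidal functors, compatible with inverse images,
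\[ \SH(\sX)\xrightarrow{\gamma^*}\SH^\fr(\sX)\to\SH^\tw(\sX). \]

\section{Equations}\label{sec:eq}

\subsection{Statement}

\begin{notat}\label{notat:eq}
Let $\sX$ be fundamental.
Fix $B\in\Smaff_{/\sX}$ with a universe $(W_i)$, a morphism $Y\to B$ in $\Sm_{/\sX}$, and vector bundles $U$ on $B$ and $U'$ on $Y$.
Set
\[ U_m=U\oplus W_{\le m},\qquad U'_m=U'\oplus W_{\le m},\qquad\xi=U'-U-T_B\in\K(Y). \]
We consider two cases.
\begin{itemize}
\item[(I)] $B=\sX$, and $Y$ is open in an object of $\Smaff_{/\sX}$. Here \emph{neighbourhood} means \'etale neighbourhood.
\item[(II)] $B=Y$. Here \emph{neighbourhood} means principal open neighbourhood.
\end{itemize}
Case (II) is needed only in Sect.~\ref{sec:coarse}.
\end{notat}

\begin{constr}\label{constr:Q}
For $X\in\Smaff_{/\sX}$, let $Q_m(X)$ be the set of \emph{germs} $(Z,g,\Phi)$.
Here $Z\subseteq U_m\times X$ is a closed substack finite over $X$.
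On some neighbourhood $N$ of $Z$, we are given a $B$-morphism $g:N\to Y$ and a section $\Phi$ of $g^*U'_m$ with zero locus $Z$.
These data are taken up to refinement of $N$.
The base point is the germ with $Z$ empty.
The stabilization map $s:Q_m\to Q_{m+1}$ adjoins a variable $w\in W_{m+1}$ and replaces $\Phi$ by $(\Phi,w)$.

Let $\NFr_m(X)$ be the anima of spans $X\xleftarrow{f}Z\xrightarrow{g}Y$, with $f$ finite and quasi-smooth, equipped with a closed immersion $i:Z\to U_m\times X$ over $B\times X$ and an isomorphism $\sN_i\simeq g^*U'_m$ of its normal bundle.
Stabilization replaces $i$ by $(i,0)$.

Derived zero loci give maps $Q_m\to\NFr_m$.
The exact triangle $T_f\to i^*T_{U_m}\to\sN_i$ gives a path $T_f+g^*\xi\simeq0$, hence maps $\NFr_m\to\Fr(Y,\xi)$.
Both constructions are local on $Z$ and compatible with stabilization.
\end{constr}

\begin{thm}\label{thm:eq}
The maps
\[ \colim_mQ_m\to\colim_m\NFr_m\to\Fr(Y,\xi) \]
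are motivic equivalences.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:eq}}

We apply Lemma~\ref{lem:fibre} four times.
Let $M$ be the presheaf of spans $(Z,f,g)$ with $f$ finite and quasi-smooth.
Let $M'$ be the colimit over $m$ of the presheaves of such spans equipped with an embedding $i$.

\emph{Step 1: embeddings.}
Fix a span over $X$ and an integer $l$.
As $Z$ is finite over $B\times X$, it has a closed immersion $j$ into $(W_{l+1}\oplus\cdots\oplus W_m)\times X$ for some $m$.
The homotopies $(i,tj)$ and $((1-t)i,j)$ contract the embeddings of level $l$ inside those of level $m$.
So the fibres of $M'\to M$ are $\A^1$-contractible, and
\[ M'\times_M\Fr(Y,\xi)\to\Fr(Y,\xi) \]
is a motivic equivalence.

\emph{Step 2: framings.}
Consider the map $\colim_m\NFr_m\to M'\times_M\Fr(Y,\xi)$ over $M'$.
Over an embedding $i$ of level $l$, it sends stable isomorphisms $\sN_i\simeq g^*U'_l$ to paths between these bundles in $\K(Z)$.
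If their classes in $\K_0(Z)$ differ, both sides are empty over every $X\times\Delta^n$.
Otherwise a stable isomorphism exists, and it identifies the map with that of Lemma~\ref{lem:KV}.
This deals with the second map of the theorem.

\emph{Step 3: the map to $Y$.}
Let $Q'_m$ classify a point of $\NFr_m$ together with a germ of extension of $g$ to a neighbourhood of $Z$.
In case (II) we have $Q'_m=\NFr_m$.

In case (I), suppose first that $Y$ is a vector bundle $E$.
Then the germs of extensions form a convex presheaf.
Next suppose that $Y$ is open in a stack affine and \'etale over $E$.
A lift to $Y$ of a map $N\to E$, given over $Z$, extends uniquely to a germ on a finer \'etale neighbourhood.
So the presheaf of extensions is the same as for $E$.
By Lemma~\ref{lem:tube}, a general $Y$ is a retract of one of this form.
Hence the fibres of $Q'_m\to\NFr_m$ are always $\A^1$-contractible.

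\emph{Step 4: equations.}
Fix a point of $Q'_m$, and let $I$ be the fibre of $\sO_N\to\sO_Z$.
A map $g^*U'^\vee_m\to I$ amounts to a section $\Phi$ and an $N$-morphism from $Z$ to the derived zero locus of $\Phi$.
The effect of this morphism on conormal bundles is obtained by composing with $I\to\sN_i^\vee$.
If that effect is an isomorphism, the morphism is an \'etale closed immersion, hence invertible after shrinking $N$.

So the fibre of $Q_m\to Q'_m$ consists of the germs of lifts to $I$ of the given map $g^*U'^\vee_m\to\sN_i^\vee$.
Lifts exist, as $I\to\sN_i^\vee$ is surjective on $\pi_0$ and vector bundles are projective.
The fibre is therefore convex.\qed

\section{Twisted reconstruction}\label{sec:tw}

\subsection{Statement}

\begin{thm}\label{thm:tw}
For every scalloped stack $\sX$, the functor $\SH(\sX)\to\SH^\tw(\sX)$ is an equivalence.
\end{thm}

By Nisnevich descent it suffices to treat fundamental $\sX$.
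We assume this for the rest of the section, and fix a universe $(W_i)$.

\subsection{The Pontryagin--Thom construction}

Let $Y\in\Smaff_{/\sX}$ and let $V$ be a vector bundle on $Y$.
For a bundle $W$ on $\sX$, tensoring with $\Theta_W$ gives a map
\[ \sigma_W:\Th(W)\wedge\Fr(Y,V)\to\Fr(Y,W\oplus V). \]
It intersects a correspondence with the derived zero locus of a section of $W$.

\begin{prop}\label{prop:PT}
For every compact $C\in\bH(\sX)_\bullet$, the maps $\Theta$ induce a bijection
\begin{multline*}
\colim_n\,[\Th(W_{\le n})\wedge C,\Th_Y(W_{\le n}\oplus V)]\\
\to\colim_n\,[\Th(W_{\le n})\wedge C,\Fr(Y,W_{\le n}\oplus V)].
\end{multline*}
\end{prop}
\begin{proof}
Write $Q(U,U')$ for the pointed Nisnevich sheaf associated with $Q_0$ in case (I).
By Theorem~\ref{thm:eq}, $\Fr(Y,V)$ is the colimit of $Q(W,W\oplus V)$ over $W=W_{\le m}$.
In this model $\sigma_W$ adjoins the given section of $W$ to the equations.

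The map $\Theta_V$ is represented by the evident map $\Th_Y(V)\to Q(0,V)$.
This is an isomorphism of sheaves: its inverse sends a germ to
\[ X\to X/(X\setminus Z)\simeq N/(N\setminus Z)\to\Th_Y(V). \]

Put $\Th'(W)=\bP(W\oplus\sO)/\bP(W)$, which maps to $\Th(W)$ by a motivic equivalence.
A germ in $(U\oplus W)\times X$ over $X$ may be read as a germ in $U\times(W\times X)$ over $W\times X$.
Its support is finite over $X$, so has closed image in $\bP(W\oplus\sO)\times X$.
Extending by the empty germ defines the collapse map
\[ c:\Th'(W)\wedge Q(U\oplus W,U')\to Q(U,U'). \]
We claim that both of the composites
\begin{gather*}
\Th'(W)\wedge Q(0,V)\xrightarrow{s}\Th'(W)\wedge Q(W,W\oplus V)\xrightarrow{c}Q(0,W\oplus V),\\
\Th'(W)\wedge Q(W,W\oplus V)\xrightarrow{c}Q(0,W\oplus V)\xrightarrow{s}Q(W,W\oplus W\oplus V)
\end{gather*}
are $\A^1$-homotopic to $\sigma_W$.

The first is equal to $\sigma_W$.
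For the second, write the equations of a germ as $\Phi=(\phi,\psi)$.
Then $\sigma_W$ and $sc$ are the collapses, in the variable $w$, of the respective germs
\[ (x,w)\mapsto(\phi(x),w,\psi(x)),\qquad(x,w)\mapsto(x,\phi(w),\psi(w)), \]
with maps $g(x)$ and $g(w)$ to $Y$.
Let $\rho(x,w)=(w,-x)$.
The second germ is obtained from the first by precomposing with $\rho$ and applying $\rho^{-1}$ to the first two equations.
A path from the identity to $\rho$ in $\mathrm{SL}_2(\Z[t])$ gives the homotopy.

Since $C$ is compact, maps from $C$ to $\Fr(Y,V)$, and homotopies between them, factor through some $Q(W,W\oplus V)$.
By the first composite, two maps to $\Th_Y(V)$ which agree in $\Fr(Y,V)$ agree after suspension by $W$.
By the second, a map to $\Fr(Y,V)$ comes from the Thom space after applying $\sigma_W$.
The same applies at every stage $n$ of the colimits.
As $W$ is a summand of $W_{n+1}\oplus\cdots\oplus W_{n'}$ for $n'\gg n$, the proposition follows.
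\end{proof}

\subsection{Periodization}

For a bundle $E$ on $\sX$, put $x_E=\delta^*\Th(E)\otimes\h(\sX,-E)$.
Let $\alpha_E:x_E\to\un$ be the map induced by $\Theta_E$.

\begin{lem}\label{lem:per}
Let $E_1,E_2,\ldots$ be vector bundles on $\sX$, including $\sO$, each repeated infinitely often.
Set $x_{\le n}=x_{E_1}\otimes\cdots\otimes x_{E_n}$.
Then the localization of $\bH^\tw(\sX)$ at all maps $\alpha_{E_i}\otimes A$ is given by
\[ \Pi F=\colim_n\uHom(x_{\le n},F). \]
\end{lem}
\begin{proof}
We first show that $\Pi F\to\uHom(x_E,\Pi F)$ is invertible for $E=E_i$.
Both sides are grouplike, because $x_\sO$ is a suspension.
So it suffices to show that, for compact $C$, the map
\[ \colim_n[C\otimes x_{\le n},F]\to\colim_n[C\otimes x_E\otimes x_{\le n},F] \]
is bijective.
It is injective because $E$ occurs again later in the sequence.

Given a class $u$ in the target, move the factor $x_E$ to the position of a later occurrence of $E$.
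This gives a class in the source.
After passing one further occurrence of $E$, its image differs from $u$ by the cyclic permutation of $x_E^{\otimes3}$.
That permutation is homotopic to the identity, since this is so for Thom spaces and for invertible objects.
This proves surjectivity.

Thus $\Pi F$ is local, and the unit $\epsilon:F\to\Pi F$ is invertible when $F$ is local.
Moreover $\Pi\Pi F\simeq\colim_{m,n}\uHom(x_{\le m}\otimes x_{\le n},F)$, and exchanging the indices exchanges $\Pi\epsilon$ and $\epsilon\Pi$.
Both are therefore invertible, and we conclude by \cite[Prop.~5.2.7.4]{HTT}.
\end{proof}

\begin{lem}\label{lem:peruniv}
For the universe $(W_i)$, the localization of Lemma~\ref{lem:per} is $\SH^\tw(\sX)$.
\end{lem}
\begin{proof}
The maps $\alpha_{W_i}\otimes\h(Y,\eta)$ are among the maps $\Theta$.
Conversely, we must show that $\Pi$ inverts $\Theta_{E,\eta}$ for $E$ on $Y$.
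By descent we may take $p:Y\to\sX$ affine.
The functor $p_\sharp$ preserves $\Pi$-equivalences, so we may take $Y=\sX$ and consider $\alpha_E$.

Choose $E'$ with $E\oplus E'\simeq W_{\le n}$.
Then $\alpha_E\otimes\alpha_{E'}$ is invertible in the localization, so $x_{E'}$ is an invertible object there.
The two factorizations of $\alpha_E\otimes\alpha_{E'}$ show that $\alpha_E$ has a section and that $\alpha_E\otimes x_{E'}$ has a retraction.
Hence $\alpha_E$ is invertible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tw}}

The category $\SH^\tw(\sX)$ is stable, since $\T$ is invertible in it.
The functor $\Pi$ preserves filtered colimits, so $\SH(\sX)\to\SH^\tw(\sX)$ preserves compact objects.

By \eqref{eq:maps} and Lemma~\ref{lem:peruniv}, the map it induces on $[\Sigma^\infty C,\Sigma^\infty\Th_Y(V)]$ is the bijection of Proposition~\ref{prop:PT}.
Now $\SH(\sX)$ is compactly generated by the objects $\Th(W_{\le n})^{-1}\otimes\Sigma^\infty_+Y$ with $Y\in\Smaff_{/\sX}$.
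After twisting by a Thom space, every group of maps between shifts of two generators has the form just considered.
So the functor is fully faithful.

The target is generated by the $\h(Y,\eta)$ with $Y\in\Smaff_{/\sX}$.
We may write $\eta\simeq V-W_{\le n}$, and then $\h(Y,\eta)$ is the image of $\Th(W_{\le n})^{-1}\otimes\Sigma^\infty\Th_Y(V)$.\qed

\section{Finite stabilizers}\label{sec:fin}

\subsection{Statement}

\begin{thm}\label{thm:recon}
Let $\sX$ be a scalloped stack with finite stabilizers.
Then the functors $\SH(\sX)\to\SH^\fr(\sX)\gets\bH^\fr(\sX)[\T^{-1}]$ are equivalences.
\end{thm}

\subsection{Polynomial maps of fast growth}

Let $L$ be a discretely valued field with a morphism $\Spec\sO_L\to\sX$.
For a vector bundle $U$ on $\sX$, the lattice $U(\sO_L)$ defines a norm on $U(L)$.

\begin{defn}
An $\sX$-morphism $P:U\to U'$ between vector bundles, not necessarily linear, has \emph{growth at least $d$} if
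\[ |P(u)|\ge|u|^d \]
for every such $L$ and every $u\in U(L)$ with $|u|>1$.
We write $U\prec U'$ if such a morphism exists for every $d$.

A fundamental stack is \emph{special} if it has a universe such that, for every $i$, we have $W_i\prec W_i$ and $W_i\prec\sO^n$ for some $n$.
\end{defn}

A homogeneous map of degree $d$ that vanishes only on the zero section has growth at least $d$.
Growth at least $d$ is preserved by products of maps, by restriction to summands, and by adding a polynomial map of degree less than $d$.
So on a special stack every vector bundle $U$ satisfies $U\prec\sO^n$ for $n\gg0$.
A stack affine over a special stack is special.

\begin{lem}\label{lem:special}
A fundamental stack $\sX$ with finite stabilizers is covered by special principal opens.
\end{lem}
\begin{proof}
Let $\sX\to BG$ be affine, with $G\subseteq\GL(E)$ nice.
Let $D\subseteq G$ be a subgroup of multiplicative type with finite \'etale quotient.
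The weights of $D$ in $E$ form a finite \'etale scheme over the base.
Over a finite \'etale cover splitting it, they embed $D$ in a split torus.
Since $BD\to BG$ is finite \'etale too, we obtain a finite \'etale cover $\rho:\sT\to\sX$ and an affine morphism $\sT\to B\Gm^r$.

The corresponding line bundles $L_\chi$, $\chi\in\Z^r$, generate the quasi-coherent sheaves on $\sT$.
The trace $\rho_*\rho^*\to\mathrm{id}$ is surjective, so the $\rho_*L_\chi$ generate those on $\sX$.
Together with $\sO$, and with repetitions, they form a universe.

Let $x$ be a closed point of $\sX$.
The preimage in $\sT$ of its residual gerbe is a finite disjoint union of gerbes over fields, with finite inertia.
So powers of the $r$ basic line bundles are trivial on it.
Lift the trivializing sections to $\sT$.
They are invertible over a principal open neighbourhood of $x$.
As every point specializes to a closed point, these neighbourhoods cover $\sX$.

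We may thus assume that $L_\chi^e\simeq\sO$ for some $e>0$ and all $\chi$.
For $d\equiv1\pmod e$, the map $a\mapsto a^d$ is a homogeneous self-map of $\rho_*L_\chi$ vanishing only at zero.
The coefficients of the characteristic polynomial of $a^e\in\rho_*\sO_\sT$, other than the leading one, are homogeneous functions whose only common zero is $a=0$.
Suitable powers of them show that $\rho_*L_\chi\prec\sO^n$.
\end{proof}

\begin{lem}[Moving lemma]\label{lem:move}
Let $U,U'$ be vector bundles on a fundamental stack $X$.
Let $N\to U$ be affine and \'etale, and let $\phi:N\to U'$ be an $X$-morphism.
There is an integer $d$ with the following property.
If $P:U\to U'$ has growth at least $d$, then for every geometric point $x:\Spec k\to X$ and every $c\in k$, the zero locus of $P+c\phi$ in $N_x$ is finite.
\end{lem}
\begin{proof}
Passing to an atlas, we may assume that $X$ is an affine scheme and that the bundles are trivial.
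Write $u$ for the coordinates on $U$, and $\phi=(\phi_1,\ldots,\phi_r)$.

There is a finite set of polynomials in $\sO(X)[u,y]$ with the following property: for each point $z\in N$ and each $j$, one of them specializes at $u(z)$ to a nonzero polynomial in $y$ with root $\phi_j(z)$.
Indeed, $N$ and $\phi$ descend to a noetherian base.
There the claim follows by noetherian induction on $U$, since $N\to U$ is finite over a dense open of any integral closed subscheme.
Let $e$ bound the degrees in $u$ of these polynomials, and take $d>re$.

Suppose that $P+c\phi$ vanishes on an integral curve in $N_x$, with function field $L$.
For a tuple $a$ of elements of $L$, define the height
\[ \hgt(a)=\sum_v\max\big(0,-\min_iv(a_i)\big), \]
summing over the places of $L/k$.
We have $\hgt(u)>0$, since $N\to U$ is quasi-finite.
The growth condition gives $\hgt(P(u))\ge d\hgt(u)$.

On the other hand, $\phi_j$ is a root of some $a_my^m+\cdots+a_0$, where $a_m\ne0$ and the $a_i\in L$ are polynomials of degree at most $e$ in $u$.
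At each place this gives
\[ |a_m|\max(1,|\phi_j|)\le\max_i|a_i|\le\max(1,|u|)^e. \]
By the product formula, $\hgt(\phi_j)\le e\hgt(u)$.
Hence
\[ d\hgt(u)\le\hgt(P(u))=\hgt(c\phi)\le re\hgt(u), \]
a contradiction.
\end{proof}

\subsection{The cone theorem}

\begin{thm}\label{thm:cone}
Let $\sX$ be special, let $V$ be a vector bundle on $Y\in\Smaff_{/\sX}$, and let $\xi\in\K(\sX)$.
Then
\[ \Theta_V\{\xi+n\}:(\delta^*\Th_Y(V))\{\xi+n\}\to\Fr(Y,V+\xi+n) \]
is invertible in $\bH(\sX)_\bullet$ for all $n\gg0$.
If $\xi=0$, it is invertible for all $n\ge0$.
\end{thm}
\begin{proof}
For the stated values of $n$ we can write $\xi+n\simeq U'-U$ with $U\prec U'$.
(For $\xi=0$, take $U=0$.)
Then also $U_m\prec U'_m$ for every $m$.

The Thom space is the realization of the bar construction, whose terms are $(V\sqcup(V\setminus0)^{\sqcup k})_+$.
By Lemma~\ref{lem:desc}, the source of our map is obtained by applying $\Fr(-,\xi+n)$ termwise.
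We replace each term, and the target, by the model (I) of Theorem~\ref{thm:eq}.
It suffices to work at a fixed level $m$, which we drop from the notation.

The target becomes the presheaf $Q$ of germs $(Z,g,\phi,\psi)$ in $U\times X$.
Here $\phi$ has values in $U'$, $\psi$ has values in $g^*V$, and $Z$ is their common zero locus.

The source becomes the classifying anima $|\sP|$ of a presheaf of posets.
An element of $\sP(X)$ is a germ $(Z',g,\phi,\psi)$ along a finite $Z'$ which is the zero locus of $\phi$ alone.
We have $p\le p'$ if $p$ is the restriction of $p'$ to an open and closed part of its support containing all zeros of $\psi$ on that support.

The map $|\sP|\to Q$ passes to the germ along $Z'\cap\{\psi=0\}$.
It lands in the subpresheaf $Q^\qf$ where the zero locus $Z(\phi)$ is quasi-finite over $X$ at the points of $Z$.

\emph{Step 1: $|\sP|\to Q^\qf$ is a Nisnevich-local equivalence.}
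Fix $q\in Q^\qf(X)$, represented on a neighbourhood $N$ so small that $Z(\phi)\subseteq N$ is quasi-finite over $X$.
By universality of colimits, it suffices to show that the fibre $|\sP_q|$ has terminal sheafification.

For $X'\to X$, call an open and closed substack $D\subseteq Z(\phi)_{X'}$ \emph{admissible} if it is finite over $X'$, contains $Z_{X'}$, and maps to $U\times X'$ by a closed immersion.
A principal open of $N_{X'}$ is then a neighbourhood of $D$.
So $D$ defines an element $p_D\in\sP_q(X')$.

Admissible substacks exist Nisnevich-locally on $X$.
Indeed, let $f:Z(\phi)\to X$ be the projection.
The open and closed parts finite over the base are the sections of the \'etale sheaf $f_!(\Z/2)$, which is represented by an \'etale morphism to $X$.
The other two conditions are open.
Over a residual gerbe of $X$, the union of the components meeting $Z$ is admissible.

Let $\sP'\subseteq\sP_q$ consist of the elements that dominate some $p_D$.
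Admissible substacks are closed under intersection.
So each poset $\sP'(X')$ is empty or cofiltered, and $|\sP'|$ is a covering sieve of $X$.

Finally, every $p\in\sP_q(X')$ lies locally in $\sP'$.
To see this, choose a neighbourhood $N'$ of $Z_{X'}$ on which $p$ and $q$ agree.
Locally on $X'$, choose an admissible $D'$ for $N'$.
The maps from $D'$ to $Z(\phi)_{X'}$ and to the support of $p$ are finite \'etale monomorphisms.
If $D$ is the image of the first, then $p_D\le p$.
So the nerve of $\sP'$ maps to that of $\sP_q$ by a termwise locally surjective monomorphism.
This proves the step.

\emph{Step 2: $Q^\qf\to Q$ is a motivic equivalence.}
Given a germ, let $I$ be the ideal of $Z$.
By Nakayama's lemma, adding a section of $I^2U'$ to $\phi$ gives another germ with the same $Z$.
Let $J$ be the quotient of $Q$ by this equivalence relation.
The fibre of $Q\to J$ through a germ $(Z,g,\phi,\psi)$ over $X$ is the convex presheaf $\phi+I^2U'$.
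Let $R$ be its intersection with $Q^\qf$.
By Lemma~\ref{lem:fibre} it suffices to show that $R(X\times\Delta^\bullet)$ is contractible.

The $\sO_X$-module $\sO_{U\times X}/I^2$ is of finite type.
So there is an integer $e$ such that every section of $U'/I^2U'$ is represented by a polynomial map of degree at most $e$.
Start with a map $U\to U'$ of growth at least $d>e$, and correct it by such a polynomial.
For every $d$ we obtain a polynomial map $P$ over $X$, of growth at least $d$, with
\[ P\equiv\phi\pmod{I^2}. \]
It lies in $R(X)$, by Lemma~\ref{lem:move} with $c=0$.

Now take a finite simplicial subset of $R(X\times\Delta^\bullet)$.
Choose $d$ so large that Lemma~\ref{lem:move} applies to each of its nondegenerate simplices $\phi'$.
Consider
\[ t\phi'+(1-t)P. \]
Its zero locus is finite on every geometric fibre where $t\ne1$, by the lemma.
Where $t=1$, it is finite near $Z$ by the assumption on $\phi'$.
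So this is an $\A^1$-homotopy within $R$, compatible with faces and degeneracies.
It contracts the given simplicial subset to $P$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:recon}}

By descent and Lemma~\ref{lem:special} we may assume that $\sX$ is special.
We will show that
\[ \Psi:\bH^\fr(\sX)[\T^{-1}]\to\SH^\tw(\sX) \]
is an equivalence.
Then all Thom spaces are invertible in the source, which is therefore $\SH^\fr(\sX)$, and Theorem~\ref{thm:tw} finishes the proof.

Let $\Pi$ be the localization of Lemma~\ref{lem:per} for the constant sequence $\sO,\sO,\ldots$.
It satisfies
\[ (\Pi F)\{\xi\}\simeq\colim_n\Omega^n_\T F\{\xi+n\}. \]
Theorem~\ref{thm:cone}, applied over each $X\in\Smaff_{/\sX}$ and to each $\xi\in\K(X)$, shows that $\Pi$ inverts every $\Theta_{W_i}$.
Since $\Pi$ is a monoidal localization, Lemma~\ref{lem:peruniv} shows that it is the localization onto $\SH^\tw(\sX)$.

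Let $C\in\bH(\sX)_\bullet$ be compact and let $Y\in\Smaff_{/\sX}$.
By the above and \eqref{eq:maps}, the effect of $\Psi$ on maps from $C$ to $\Th_Y(\sO^a)$ is
\[ \colim_n[\T^n\wedge C,\gamma_*\gamma^*\Th_Y(\sO^{n+a})]\to\colim_n[\T^n\wedge C,\Fr(Y,n+a)]. \]
This is termwise bijective, by Theorem~\ref{thm:cone} in twist zero.
As in the proof of Theorem~\ref{thm:tw}, it follows that $\Psi$ is fully faithful.

Its image is a localizing subcategory of $\SH^\tw(\sX)\simeq\SH(\sX)$, stable under $\T^{-1}\otimes-$ and containing every $\Sigma^\infty_+Y$.
It remains to show that it contains the Thom spectrum $\Th_Y(-E)$ for every $Y\in\Sm_{/\sX}$ and every bundle $E$ on $Y$.
This follows by induction on the rank from the exact triangle
\[ \Th_{E\setminus0}(-E)\to\Th_Y(-E)\to\Sigma^\infty_+Y, \]
because $E$ acquires a trivial line subbundle over $E\setminus0$.\qed

\section{Base change}\label{sec:bc}

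\subsection{Representable morphisms}

\begin{thm}\label{thm:bc}
Let $f:\sX'\to\sX$ be a representable morphism of scalloped stacks.
Then $f^*\gamma_*\to\gamma_*f^*$ is invertible, both on $\bH^\fr(\sX)$ and on $\SH^\fr(\sX)$.
\end{thm}
\begin{proof}
For smooth $f$ this follows by adjunction, since $\gamma^*$ commutes with $f_\sharp$.
The question is therefore Nisnevich-local on both stacks.
So we may assume that $\sX$ is fundamental and $f$ is affine.

In the unstable case both sides preserve sifted colimits.
It suffices to show that $\Fr(Y)$ is compatible with base change, for $Y\in\Smaff_{/\sX}$.
A universe on $\sX$ restricts to one on $\sX'$.
By Theorem~\ref{thm:eq}, in case (I) with $U=U'=0$, we may replace $\Fr(Y)$ by $\NFr_m$.

Now $\NFr_m$ is represented by a disjoint union of objects of $\Sm_{/\sX}$, compatibly with base change (compare \cite[Thm.~5.1.5]{EHKSY}).
Indeed, the locus of local complete intersections in the relative Hilbert scheme of points of $W_{\le m}$ is smooth over $\sX$.
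Over it, the framing and the map to $Y$ are classified by the Weil restriction of a smooth affine morphism along a finite locally free one, which is smooth and affine.
This proves the unstable case.

Stably, both sides preserve colimits and Thom twists.
So it is enough to consider the objects $\Sigma^\infty_\fr A$.
For these, formula \eqref{eq:adj} with $t_i=\Th(W_i)$ reduces us to the unstable case.
\end{proof}

\begin{cor}\label{cor:loc}
Let $i$ be a closed immersion of scalloped stacks with quasi-compact open complement $j$.
Then $i_*$ is fully faithful on $\SH^\fr$, and its essential image is the kernel of $j^*$.
If $i$ is surjective, it also induces an equivalence on $\bH^\fr$.
\end{cor}
\begin{proof}
The functor $\gamma_*$ is conservative.
It commutes with $i_*$ by adjunction, and with $i^*$ and $j^*$ by Theorem~\ref{thm:bc}.
The assertions $i^*i_*\simeq\mathrm{id}$, $j^*i_*\simeq0$, and $F\simeq i_*i^*F$ when $j^*F\simeq0$ can therefore be checked after forgetting transfers.
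There they are the localization theorems of \cite[Thms.~3.23 and 4.10]{KR}.
\end{proof}

Thus $\SH^\fr$ satisfies all the Voevodsky conditions of \cite[\S5.2]{KR}.

\begin{cor}\label{cor:Zbc}
For $f$ as in Theorem~\ref{thm:bc}, we have $f^*\Z_\sX\simeq\Z_{\sX'}$.
\end{cor}
\begin{proof}
Inverse images preserve constant sheaves.
So by the unstable case of the theorem, $f^*\Z\to\Z$ is invertible in $\bH^\fr(\sX')$.
Now apply $\Sigma^\infty_\fr$ and use the stable case.
\end{proof}

\subsection{Tori}

Let $G$ be a split torus over a field $k$, and let $\pi:BG\to\Spec k$ be the projection.
As $G$ is connected, every representable \'etale cover of $S'\times BG$ comes from $S'$.
By Lemma~\ref{lem:push}, $\pi_*:\bH(BG)\to\bH(k)$ preserves colimits.
It also preserves products, and sends $[Y/G]$ to $Y^G$ and $\Th(V)$ to $\Th(V^G)$.
It therefore induces a symmetric monoidal colimit-preserving functor
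\[ \Phi^G:\SH(BG)\to\SH(k),\qquad\Phi^G\Sigma^\infty\simeq\Sigma^\infty\pi_*, \]
the \emph{geometric fixed points}.
Let $\Lambda=\prod'_{\chi\ne1}\GL$ be the ind-scheme of families of stable invertible matrices, indexed by the nontrivial characters, almost all equal to the identity.

\begin{thm}\label{thm:torus}
There is an isomorphism $\Phi^G(\gamma_*\gamma^*\un)\simeq\Sigma^\infty_+\Lambda$ in $\SH(k)$.
\end{thm}

The reason is that a torus cannot act on a framed finite scheme.

\begin{lem}\label{lem:rigid}
Let $f:Z\to S'$ be a $G$-equivariant finite syntomic morphism of $k$-schemes, with $G$ acting trivially on $S'$.
If $[T_f]=0$ in $\K_0([Z/G])$, then $G$ acts trivially on $Z$.
\end{lem}
\begin{proof}
We may assume $G=\Gm$.
The weight spaces of $f_*\sO_Z$ are locally free.
So we may also assume that $S'=\Spec k$ with $k$ algebraically closed, and that $Z$ is local.

Choose a minimal presentation of $\sO_Z$ as a complete intersection at the origin, with homogeneous variables $x_1,\ldots,x_r$ and homogeneous equations $\phi_1,\ldots,\phi_r\in(x)^2$.
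Restricting the hypothesis to the closed point shows that the $\phi_i$ have the same weights as the $x_i$.

Suppose that exactly $s>0$ variables have positive weight, and set the others to zero.
The equations of nonpositive weight then vanish identically.
So does an equation of smallest positive weight, since it has no linear term.
The origin of $\A^s$ is thus an isolated zero of at most $s-1$ functions, which is impossible.
Negative weights are excluded in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
We have $\K(Z\times BG)\simeq\bigoplus_\chi\K(Z)$.
So by Lemma~\ref{lem:rigid}, a framed correspondence from $S'\times BG$ to $[Y/G]$ consists of a framed correspondence $S'\gets Z\to Y^G$ and a point of $\bigoplus_{\chi\ne1}\Omega\K(Z)$.
The maps $\GL(Z)\to\Omega\K(Z)$ thus induce
\[ \Fr(Y^G\times\Lambda)\to\pi_*\Fr([Y/G]). \]
This is a motivic equivalence, by Lemma~\ref{lem:KV} and Lemma~\ref{lem:fibre} applied over $\Fr(Y^G)$.

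The map is natural in $Y_+$ and compatible with the maps $Y'_+\wedge\Fr(Y)\to\Fr(Y'\times Y)$.
Extending by sifted colimits gives isomorphisms
\[ \gamma_*\gamma^*(\Th(W^G)\wedge\Lambda_+)\simeq\pi_*\gamma_*\gamma^*\Th(W), \]
compatible with suspension in the representation $W$.
Using \eqref{eq:adj} over $BG$ and then over $k$, we obtain
\[ \Phi^G\gamma_*\gamma^*\un\simeq\colim_m\Th(W_{\le m}^G)^{-1}\otimes\Sigma^\infty\gamma_*\gamma^*(\Th(W_{\le m}^G)\wedge\Lambda_+)\simeq\gamma_*\gamma^*\Sigma^\infty_+\Lambda. \]
We conclude by Theorem~\ref{thm:recon} over $k$.
\end{proof}

\begin{cor}\label{cor:fail}
If a scalloped stack $\sX$ has an infinite stabilizer, then the unit $\un\to\gamma_*\gamma^*\un$ is not invertible in $\SH(\sX)$.
\end{cor}
\begin{proof}
Over an algebraically closed field $k$, that stabilizer contains $\Gm$.
This gives a representable morphism $B\mathbf{G}_{m,k}\to\sX$.
If the unit were invertible, Theorems~\ref{thm:bc} and \ref{thm:torus} would give $\Sigma^\infty_+\Lambda\simeq\un$.
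But $\Gm$ is a retract of $\Lambda$, so the motive of $\Lambda$ has the summand $\Z\oplus\Z(1)[1]$, whereas $\Z$ is indecomposable.
\end{proof}

\section{Coarse moduli spaces}\label{sec:coarse}

\subsection{Statement}

Let $\sX$ be a tame Artin stack \cite{AOV}, of finite type over a noetherian scheme of finite dimension.
It is scalloped, with finite stabilizers.
Its coarse moduli space $\pi:\sX\to S$ is a proper universal homeomorphism, whose formation commutes with base change \cite[Cor.~3.3]{AOV}.
We identify $\SH$ with $\SH^\fr$ by Theorem~\ref{thm:recon}.

\begin{thm}\label{thm:coarse}
For every $A\in\bH^\fr(\sX)$, the map $\Sigma^\infty_\fr\pi_*A\to\pi_*\Sigma^\infty_\fr A$ is invertible in $\SH(S)$.
\end{thm}

\begin{cor}\label{cor:coarse}
The canonical map $\Z_S\to\pi_*\Z_\sX$ is invertible.
\end{cor}
\begin{proof}
Since $\pi$ is a universal homeomorphism, $\Z\to\pi_*\Z$ is invertible in $\bH^\fr(S)$.
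\end{proof}

\begin{cor}\label{cor:orient}
Let $\mathcal{Y}$ be any scalloped stack with a nontrivial stabilizer.
Then there is no unit-preserving morphism $\MGL_{\mathcal{Y}}\to\Z_{\mathcal{Y}}$.
\end{cor}
\begin{proof}
Over an algebraically closed field, the stabilizer contains $\mu_p$ for some prime $p$.
Both spectra are stable under representable base change, by Corollary~\ref{cor:Zbc} and \cite[Prop.~10.10]{KR}.
So we may take $\mathcal{Y}=B\mu_p$.

Let $\mu_p$ act on $\bP^1$ by scaling.
The line bundle $\sO(1)$ on $[\bP^1/\mu_p]$ has a first Chern class in $\MGL^{2,1}$.
A unit-preserving morphism would send it to a class in $\mathrm{H}^{2,1}([\bP^1/\mu_p],\Z)$ restricting to a generator of $\mathrm{CH}^1(\bP^1)$.
But by Corollary~\ref{cor:coarse}, every such class comes from $\bP^1/\mu_p$, so its restriction is divisible by $p$.
\end{proof}

\begin{rem}
Let $G$ be a finite linearly reductive group scheme over a perfect field, and $Y$ a smooth $G$-scheme of finite type.
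Combining Theorem~\ref{thm:coarse} with the recognition principle \cite[Thm.~3.5.14]{EHKSY} computes the infinite loop space of the genuine fixed points of $\Sigma^\infty_+Y$.
It is the motivic group completion of $\pi_*\Fr([Y/G])$, the moduli space of framed finite syntomic $G$-schemes with an equivariant map to $Y$.
\end{rem}

\subsection{Reduction to gerbes}

\begin{lem}\label{lem:coarsebc}
The functor $\pi_*:\bH^\fr(\sX)\to\bH^\fr(S)$ preserves colimits.
If $S$ is a scheme, it commutes with base change to the residue fields of $S$.
\end{lem}
\begin{proof}
We first check the hypothesis of Lemma~\ref{lem:push}.
\'Etale-locally on $S$, the stack $\sX$ is presented by a groupoid of schemes finite over $S$ \cite[Thm.~3.2]{AOV}.
So direct image of \'etale sheaves of sets along $\pi$ commutes with base change.
The fibres of $\pi$ are thickenings of residual gerbes.
As in Lemma~\ref{lem:desc}, it follows that the direct image of a Nisnevich cover is a Nisnevich cover.
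The same holds over any $S'\in\Sm_{/S}$, as required.

Hence $\pi_*$ preserves colimits on $\bH_\bullet$.
On $\bH^\fr$ it preserves sifted colimits by Lemma~\ref{lem:desc}, and finite sums because they are products.

By Theorem~\ref{thm:bc}, base change can be checked on $\bH_\bullet$.
Let $i$ be a closed immersion into $S$ with complement $j$, and use the same letters for their base changes.
The functor $i^*\pi_*j_\sharp$ is zero.
Indeed, it preserves colimits, and if $Y$ lies over the open subscheme then so does the presheaf $\pi_*Y$.
Applying $i^*\pi_*$ to the localization sequence now gives
\[ i^*\pi_*\simeq i^*\pi_*i_*i^*\simeq\pi_*i^*. \]

Finally, a point of $S$ is a cofiltered limit of affine opens of its closure.
Inverse image of presheaves along such a limit is computed by filtered colimits of sections, so it commutes with $\pi_*$.
\end{proof}

By Theorem~\ref{thm:recon}, we may apply \eqref{eq:adj} to $\pi^*$ with all $t_i=\T$.
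This gives
\[ \pi_*\Sigma^\infty_\fr A\simeq\colim_n\T^{-n}\otimes\Sigma^\infty_\fr\pi_*(\T^n\otimes A). \]
So Theorem~\ref{thm:coarse} will follow once we show that
\begin{equation}\label{eq:theta}
\theta_A:\Sigma^\infty_\fr(\T\otimes\pi_*A)\to\Sigma^\infty_\fr\pi_*(\T\otimes A)
\end{equation}
is invertible for every $A$.

This is Nisnevich-local on $S$, so we may assume that $S$ is a scheme.
Inverse images to its residue fields are jointly conservative on $\SH(S)$ \cite[Prop.~B.3]{BH}.
By Lemma~\ref{lem:coarsebc} we may assume that $S=\Spec k$, and by Corollary~\ref{cor:loc} that $\sX$ is reduced.
Then $\sX$ is a gerbe over $k$, which we assume from now on.
It is smooth over $k$.
Having a single point, it is fundamental and special.

\subsection{The locus of largest stabilizers}

A vector bundle on a tame gerbe is the sum of a \emph{fixed} part, which descends to the coarse space, and a \emph{moving} part, on which the inertia has no invariants.
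A moving bundle has no nonzero sections over any open substack.

\begin{lem}\label{lem:stratum}
Let $Y\in\Smaff_{/\sX}$ have stabilizers of order at most $d$.
The points where the order is $d$ form a closed substack $Y_0$ with the following properties.
\begin{enumerate}
\item $Y_0$ is a gerbe over a smooth affine $k$-scheme $\overline Y$.
\item The conormal bundle of $Y_0$ in $Y$ is moving.
\item The fixed part of $T_Y|_{Y_0}$ has the same rank as $T_{\overline Y/k}$.
\end{enumerate}
\end{lem}
\begin{proof}
Define $Y_0$ by the $(d-1)$st Fitting ideal of the coordinate algebra of the inertia.
This commutes with field extension, so we may assume $k$ algebraically closed.

Consider a closed point with stabilizer $H$ of order $d$.
By the \'etale slice theorem \cite[Thms.~1.1, 1.2]{AHR}, near this point there are stabilizer-preserving \'etale maps $Y\gets Y'\to[E/H]$, with $E$ a representation of $H$.
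In $[E/H]$ the locus in question is $E^H\times BH$, with normal bundle $E/E^H$.
This proves (i) and (ii).

For (iii), write $\sX=BG$ and $Y=[\widetilde Y/G]$.
The preimage of $Y_0$ in $\widetilde Y$ is finite and flat over $\overline Y$.
As a topological space, it is the disjoint union of the $\widetilde Y^H$, over the finitely many subgroups $H\subseteq G$ of order $d$.
Each $\widetilde Y^H$ is smooth, with tangent bundle the $H$-invariants in that of $\widetilde Y$.
\end{proof}

Fix a vector bundle $W$ on $\sX$ such that every vector bundle on $\sX$ is a summand of a multiple of $W$.
For instance, take the direct image of $\sO$ along a finite flat cover by the spectrum of a field.

\begin{defn}\label{defn:adapted}
In the situation of Lemma~\ref{lem:stratum}, we call $Y$ \emph{adapted} if the following exist.
\begin{enumerate}
\item A morphism $r:Y\to\overline Y$ extending $Y_0\to\overline Y$.
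\item Isomorphisms $T_{\overline Y/k}\simeq\sO^b$, $T_Y\simeq\sO^b\oplus M'$ and $W^c|_Y\simeq\sO^a\oplus M$, with $c>0$, where $M$ and $M'$ are moving along $Y_0$.
\item A section $\nu$ of $M$ whose zero locus is $Y_0$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:adapted}
Suppose that $T_{\overline Y/k}$ and the fixed parts of $T_Y|_{Y_0}$ and $W|_{Y_0}$ are trivial.
Then $Y_0$ has an adapted \'etale neighbourhood in $Y$.
\end{lem}
\begin{proof}
Lemma~\ref{lem:tube} provides $r$.
Bases of the fixed parts lift to sections on $Y$, which are independent near $Y_0$.
With Lemma~\ref{lem:stratum}(iii), this gives the splittings.

For $c\gg0$, the conormal bundle of $Y_0$ is a quotient of the dual of $W^c|_{Y_0}$.
Being moving, it is a quotient of $M^\vee|_{Y_0}$.
Lift this surjection to a map from $M^\vee$ to the ideal of $Y_0$.
By Nakayama's lemma, the lift is surjective near $Y_0$.
\end{proof}

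\begin{prop}\label{prop:fixed}
Let $Y$ be adapted, and let $A=\colim_j\gamma^*\Th_Y(M^j)$, the colimit being along the zero sections.
Then $\T\otimes\pi_*A\to\pi_*(\T\otimes A)$ is invertible in $\bH^\fr(k)$.
\end{prop}
\begin{proof}
Put $F=\colim_j\h(Y,M^j)\in\bH^\tw(\sX)$.
Here the transition maps are the correspondences supported on the derived zero locus of the zero section of $M$.
For integers $n$, we regard $F\{n\}$ as an object of $\bH^\fr(\sX)$.
The map $\Theta_\sO$ induces $\T\otimes F\{0\}\to F\{1\}$, naturally in the twisted presheaf $F$.
By Theorem~\ref{thm:cone}, this identifies $A$ with $F\{0\}$ and $\T\otimes A$ with $F\{1\}$.

Let $Y'_0$ be the derived zero locus of the section $(0,\nu)$ of $M'\oplus M$.
Through $r$ it maps to $\overline Y\times_k\sX$.
This map is quasi-smooth, and it is finite because it is affine and proper.
Its tangent complex has class
\[ T_Y-M'-M-T_{\overline Y/k}\simeq-M. \]
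So $Y'_0$ is a correspondence $(\overline Y\times_k\sX,0)\to(Y,M)$.
It gives a morphism
\[ \tau:\h(\overline Y,0)\to\pi_*F \]
in $\bH^\tw(k)$.
We claim that $\tau\{n\}$ is invertible for $n\ge0$.
This identifies the map in the statement with $\T\otimes\Fr(\overline Y)\to\Fr(\overline Y,1)$, which is invertible by Theorem~\ref{thm:cone} over $k$.

To prove the claim we use model (II) of Theorem~\ref{thm:eq} on both sides.
This is legitimate because $\pi_*$ preserves motivic equivalences.
Let $S'$ be a smooth affine $k$-scheme.

On $\overline Y$ take the universe $\sO,\sO,\ldots$.
Then $\Fr(\overline Y,n)$ is the colimit over $l$ of the presheaves $\overline Q_l$, where $\overline Q_l(S')$ consists of the germs on $\overline Y\times\A^l\times S'$ of sections $\varphi$ of $\sO^{b+n+l}$.

On $Y$ take the universe $\sO,M,\sO,M,\ldots$.
Then $\pi_*F\{n\}$ is the colimit over $l$ and $j\ge1$ of the presheaves $Q_{l,j}$.
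Here $Q_{l,j}(S')$ consists of the germs on $E=M^l\times\A^l\times_kS'$ of sections $\Phi$ of
\[ \sO^{b+n+l}\oplus M'\oplus M^l\oplus M^j. \]
The transition maps in $j$ append zeros.
If $w$ denotes the tautological section of $M^l$, then $\tau\{n\}$ is induced by
\[ \tau_l:\overline Q_l\to Q_{l,1},\qquad\varphi\mapsto(r^*\varphi,0,w,\nu). \]
Indeed, the derived zero locus of the right side is the fibre product over $\overline Y$ of $Y'_0$ and the derived zero locus of $\varphi$, with the composite framing.

Let $E_0=Y_0\times\A^l\times_kS'$.
This is the zero locus in $E$ of the section $\zeta=(w,\nu)$ of $M^{l+1}$, and it is a gerbe over $\overline Y\times\A^l\times S'$.
On $E_0$, the moving components of any $\Phi$ vanish, and its first component descends to a germ $\varphi$.
This defines compatible retractions $\varrho:Q_{l,j}\to\overline Q_l$ of $\tau_l$.

Write $\Phi'=\tau_l\varrho\Phi$, which agrees with $\Phi$ on $E_0$.
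In $Q_{l,j+l+1}$ we have the three natural $\A^1$-homotopies
\[ (\Phi,t\zeta),\qquad\big((1-t)\Phi+t\Phi',\zeta\big),\qquad\big(\Phi',(1-t)\zeta\big). \]
Their supports are finite over the base.
Indeed, those of the first and third are closed in $Z(\Phi)\times\A^1$ and $Z(\Phi')\times\A^1$.
That of the second is $(Z(\Phi)\cap E_0)\times\A^1$.

So each map $Q_{l,j}\to\colim_jQ_{l,j}$ is $\A^1$-homotopic to $\tau_l\varrho$.
It follows that $\tau_l:\overline Q_l\to\colim_jQ_{l,j}$ is an $\A^1$-equivalence.
Passing to the colimit over $l$ proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:coarse}}

Let $\sA\subseteq\bH^\fr(\sX)$ be the class of objects $A$ for which the map $\theta_A$ of \eqref{eq:theta} is invertible.
Both sides of $\theta$ preserve colimits and take values in a stable category.
So $\sA$ is closed under colimits, and if two terms of a cofibre sequence lie in $\sA$ then so does the third.

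It suffices to show that $\gamma^*Y_+\in\sA$ for all $Y\in\Sm_{/\sX}$.
We argue by induction on a bound $d$ for the orders of the stabilizers of $Y$.
For $d=0$, the stack $Y$ is empty.

By Nisnevich descent we may assume that $Y$ is affine over $\sX$.
By Zariski descent we may assume that the hypothesis of Lemma~\ref{lem:adapted} holds.
Let $N$ be an adapted \'etale neighbourhood of $Y_0$.
The induction hypothesis applies to $Y\setminus Y_0$ and $N\setminus Y_0$.
So by the Nisnevich square formed by these and $N$, we may assume that $Y$ is adapted.

Consider the cofibre sequence
\[ \colim_j\gamma^*(M^j\setminus0)_+\to\gamma^*Y_+\to\colim_j\gamma^*\Th_Y(M^j). \]
Since $M$ is moving along $Y_0$, all stabilizers of $M^j\setminus0$ have order less than $d$.
So the first term lies in $\sA$ by induction.
The third lies in $\sA$ by Proposition~\ref{prop:fixed}.
Hence so does the second.\qed

\end{document}
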